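\documentclass[11pt, letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\check{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}

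\begin{document}

\title{Which Integrally Closed Ideals on a Normal Surface are Multiplier Ideals?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical characterization of the multiplier ideals among the integrally closed ideals of an arbitrary normal surface singularity. We deduce that only log terminal surfaces realize all sufficiently deep integrally closed ideals of finite colength, and we list the multiplier ideals of log canonical surfaces in terms of Rees valuations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\O_X,\m)$ be the local ring of a closed point $x$ on a normal surface over an algebraically closed field of any characteristic, and put $X=\Spec\O_X$. All ideals are assumed to be nonzero. We study the following problem.

\begin{question*}
Which integrally closed ideals of $\O_X$ are multiplier ideals?
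\end{question*}

All of them are when $X$ is regular, by Lipman--Watanabe \cite{LW} and Favre--Jonsson \cite{FJ}. Lazarsfeld, Lee and Smith \cite{LLS} asked whether this persists for rational singularities, and Tucker \cite{Tuc} proved it for complex log terminal singularities. Otherwise $\O_X$ itself is not a multiplier ideal, so the question of \cite{LLS} should be asked for ideals contained in $\J(X,\O_X)$. Shibata \cite{Shi} obtained a positive result on rational surface singularities for a different class, the $\omega$-multiplier ideals. For multiplier ideals in the usual sense, we know of no earlier description beyond the log terminal case.

Our answer applies to every $X$. Let $I$ be integrally closed. On a resolution where $I$ becomes invertible, set
\[
e_E(I)=\deg(I\O_Y|_E), \qquad q(I)=h^1(Y,I\O_Y),
\]
where $E$ is an exceptional curve. These numbers do not depend on the resolution. We call $E$ a \emph{Rees divisor} of $I$ if $e_E(I)>0$; these are the Rees valuations of $I$ centered at $x$. Now let $f:Y\to X$ be any resolution, with exceptional curves $E_i$ in simple normal crossings and relative canonical divisor $K_f$. For an exceptional $\Q$-divisor $G$ on $Y$, put
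\[
P=\sum_i P_iE_i=\lceil K_f+G\rceil,\qquad k_i=\lceil -G\cdot E_i\rceil,\qquad
\nu(G)=\frac{P\cdot(P-K_f)}{2}+\sum_i k_iP_i .
\]
We say that $G$ is \emph{admissible} for $I$ if $P\geq 0$ and $k_i\leq e_{E_i}(I)$ for all $i$. A \emph{toroidal blowup} of $Y$ is a composition of blowups at intersection points of exceptional curves.

\begin{theorem}\label{main}
Let $I\subseteq \O_X$ be integrally closed, and fix a resolution $Y_1$ on which $I$ is invertible.
\begin{enumerate}[(a.)]
\item Every admissible $G$ satisfies $\nu(G)\geq q(I)$. The ideal $I$ is a multiplier ideal if and only if $\nu(G)=q(I)$ for some admissible $G$ on a toroidal blowup of $Y_1$.
\item More precisely, the minimum of $\nu(G)-q(I)$ over admissible $G$ on toroidal blowups of $Y_1$ equals the least colength of $I$ in a multiplier ideal containing it \textup{(}with $\min\emptyset=\infty$\textup{)}.
\item If $X$ is rational, then $q(I)=0$, and the criterion in \textup{(a.)} holds with any resolution in place of $Y_1$, for instance the minimal one.
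\end{enumerate}
\end{theorem}

So the answer depends only on the dual graph of $Y_1$, the degrees of $I$ on its curves, and the single analytic invariant $q(I)$. The choice $G=0$ recovers Tucker's theorem. His theorem is also the case $J=\O_X$ of the following consequence.

\begin{corollary}\label{product}
Let $J$ be a multiplier ideal with $q(J)=0$, a condition which is automatic if $X$ is rational. Then $\overline{IJ}$ is a multiplier ideal for every ideal $I$. Every $X$ has such a $J$ of finite colength.
\end{corollary}

In the other direction, the restricted form of the question of \cite{LLS} has a negative answer on every singularity not covered by \cite{Tuc}.

\begin{theorem}\label{converse}
Suppose $X$ is not log terminal, and let $0\neq\varphi\in\m$. For all $N\gg0$, the integral closure of $(\varphi)+\m^N$ is not a multiplier ideal. Consequently, $X$ is log terminal if and only if every integrally closed $\m$-primary ideal contained in $\J(X,\O_X)$ is a multiplier ideal.
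\end{theorem}

Theorem~\ref{main} involves a search over toroidal blowups, and we do not bound this search in general. For log canonical singularities we can remove it. Write $a(E)$ for the log discrepancy of $E$.

\begin{theorem}\label{lc}
Suppose $X$ is log canonical but not log terminal, and let $I$ be integrally closed.
\begin{enumerate}[(a.)]
\item If $X$ is simple elliptic or a cusp, then $I$ is a multiplier ideal if and only if it has a Rees divisor $E$ with $a(E)\leq1$.
\item Otherwise $X$ is rational, and $I$ is a multiplier ideal if and only if it has a Rees divisor $E$ of one of the following kinds:
\begin{enumerate}[(i)]
\item $a(E)<1$;
\item $E$ is created by blowing up a point $E'\cap E''$ on a toroidal blowup of the minimal resolution, where $a(E'')<1$ and $E''$ is farther than $E'$, in the dual graph, from the curves of log discrepancy zero.
\end{enumerate}
\end{enumerate}
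\end{theorem}

For example, on the cone over a smooth plane cubic, with $\varphi$ a general linear form, the integral closure of $(\varphi)+\m^N$ is a multiplier ideal exactly when $N\leq2$.

We construct multiplier ideals with the chains of blowups used in \cite{LW} and \cite{Tuc}. In those papers the number of chains attached to $E_i$ is $e_{E_i}(I)$. Here it is $e_{E_i}(I)-k_i$, and the remaining degree compensates for the failure of log terminality. The main new step is the converse, which shows that no other configuration of blowups over smooth points of the exceptional divisor does better than these chains. Colengths are computed by vanishing and Riemann--Roch, as in \cite{KLN}, and the invariant $q(I)$ comes from the work of Okuma, Watanabe and Yoshida \cite{OWY}.

Section 2 sets up the numerical language and translates multiplier ideals into it. Section 3 proves Theorem~\ref{main} and Corollary~\ref{product}, and Section 4 proves Theorems~\ref{converse} and~\ref{lc}.

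\section{Background}

\subsection{Resolutions and Cycles}
A \emph{resolution} is a projective birational morphism $f:Y\to X$ with $Y$ regular, such that the reduced fiber over $x$ is a simple normal crossing divisor $\sum E_i$. A point of this divisor is a \emph{node} if it lies on two components, and is \emph{free} otherwise. A \emph{cycle} is a $\Q$-divisor $C=\sum C_iE_i$. We abbreviate $e_{E_i}(I)$ to $e_i$ and $a(E_i)$ to $a_i$.

The intersection form on cycles is negative definite. A $\Q$-divisor $D$ is \emph{antinef} if $D\cdot E_i\leq0$ for all $i$. An antinef $D$ with $f_*D\geq0$ is effective \cite[Lemma 3.39]{KM}, and a nonzero antinef cycle has all coefficients positive. Let $\cE_i$ be the cycle with $\cE_i\cdot E_j=-\delta_{ij}$, and let $H=\sum\cE_i$. Then $H$ is effective and $-H$ is ample.

The cycle $K_f=\sum(a_i-1)E_i$ is defined by $K_f\cdot E_i=K_Y\cdot E_i$, so no $\Q$-Gorenstein hypothesis is needed. We call $X$ log terminal if all $a_i>0$, and log canonical if all $a_i\geq0$. If $\fa\O_Y=\O_Y(-M)$ and $\Supp M\cup\bigcup E_i$ has simple normal crossings, then $Y$ is a \emph{log resolution} of $\fa$. The \emph{multiplier ideals} are the ideals
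\[
\J(X,\fa^\lambda)=H^0\big(Y,\O_Y(\lceil K_f-\lambda M\rceil)\big),\qquad \lambda\in\Q_{>0}.
\]

If $I\O_Y$ is invertible, a general element of $I$ gives a map $\O_Y\to I\O_Y$ whose cokernel has affine support. Hence
\[
q(I)\leq p_g:=h^1(Y,\O_Y),
\]
as in \cite[Theorem 3.1]{OWY}. In particular $q(I)=0$ when $X$ is rational.

We use the following vanishing theorem, which holds in all characteristics.

\begin{theorem}[{\cite[Theorem 10.4]{Kol}}]\label{vanishing}
Let $\pi:Z\to V$ be a proper birational morphism from a regular surface to a normal surface, and let $N$ be a divisor on $Z$. Suppose $N$ is numerically equivalent over $V$ to $K_Z+\Delta+M$, where $\Delta$ is $\pi$-exceptional with coefficients in $[0,1)$ and $M$ is a $\pi$-nef $\Q$-divisor. Then $R^1\pi_*\O_Z(N)=0$.
\end{theorem}

\subsection{Admissible Cycles}
We keep the notation $P$, $k_i$, $\nu(G)$ of the introduction. Note that $P\geq0$ means $a_i+G_i>0$ for all $i$, and that $k_i\leq e_i$ means $-G\cdot E_i\leq e_i$.

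\begin{lemma}\label{pullback}
The pullback of an admissible cycle to a higher resolution is admissible and has the same value of $\nu$.
\end{lemma}

\begin{proof}
It suffices to treat one blowup $\sigma$, with center $p$ and exceptional curve $E'$. Write $K_f+G=P-B$, so that $B$ has coefficients in $[0,1)$. The cycle attached to $\sigma^*G$ is $\sigma^*P+tE'$, where $t=1-\lfloor\operatorname{mult}_pB\rfloor\in\{0,1\}$. It is effective, and $P\cdot(P-K_f)$ changes by $-t(t-1)=0$. The $k_i$ are unchanged, and the corresponding number for $E'$ is zero.
\end{proof}

An \emph{obstruction} for $G$ is a nonzero integral cycle $W$ with $0\leq W\leq P$ such that
\[
k_i+W\cdot E_i\geq0\quad\text{whenever } W_i>0 .
\]

\begin{lemma}\label{obstruction}
If $P\geq0$ and $G$ has no obstruction, then $\nu(G)\leq0$. Moreover, $Q\cdot(Q-K_f)\leq0$ for every effective integral cycle $Q$.
\end{lemma}

\begin{proof}
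Put $\rho(W)=\frac12W\cdot(W-K_f)+\sum k_iW_i$. By adjunction,
\[
\rho(W)-\rho(W-E_i)=k_i+W\cdot E_i+1-g(E_i).
\]
If $0\neq W\leq P$ is effective and not an obstruction, this difference is at most zero for some $E_i$ in its support. Removing one curve at a time gives $\nu(G)=\rho(P)\leq\rho(0)=0$. For the last statement, run the same argument from $Q$ with all $k_i=0$. A suitable $E_i$ always exists because $W^2<0$.
\end{proof}

\begin{lemma}\label{dictionary}
Let $I$ be integrally closed. For an admissible $G$ on a log resolution $Y$ of $I$, with $I\O_Y=\O_Y(-F)$, put $J_G=H^0(Y,\O_Y(P-F))$.
\begin{enumerate}[(a.)]
\item $J_G$ is a multiplier ideal containing $I$, and
\[
\len(J_G/I)=-F\cdot P+\tfrac12P\cdot(P-K_f)-q(I).
\]
\item Every multiplier ideal $J\supseteq I$ with $J/I$ of finite length has the form $J_G$, and $Y$ may be chosen to dominate any given resolution.
\end{enumerate}
\end{lemma}

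\begin{proof}
(a.) The divisor $D=F-G$ is antinef and $f_*D=f_*F\geq0$, so $D$ is effective. For small rational $\mu>0$ we have $\lceil K_f-D-\mu H\rceil=\lceil K_f-D\rceil=P-F$. As $-(D+\mu H)$ is ample, some multiple $-N(D+\mu H)$ is integral and globally generated. Its sections form an ideal $\fa$ with $\J(X,\fa^{1/N})=J_G$.

Theorem~\ref{vanishing}, with $\Delta=P-K_f-G$ and $M=-D$, gives $H^1(\O_Y(P-F))=0$. Hence $H^1(\O_P(P-F))=0$, and there is an exact sequence
\[
0\to I\to J_G\to H^0(\O_P(P-F))\to H^1(\O_Y(-F))\to0 .
\]
Riemann--Roch on $P$ gives $\chi(\O_P(P-F))=(P-F)\cdot P-\frac12P\cdot(P+K_f)$, and the formula follows.

(b.) Write $J=\J(X,\fa^\lambda)$. Take a log resolution of $\fa I$ dominating the given resolution, and write $\fa\O_Y=\O_Y(-M)$. Since $I\subseteq J$, we have $F+\lceil K_f-\lambda M\rceil\geq0$. This divisor is exceptional, because $I$ and $J$ agree away from $x$. Let $G$ be the exceptional part of $F-\lambda M$. Then $P=F+\lceil K_f-\lambda M\rceil$, so $P\geq0$ and $J_G=J$. Finally, $F-G$ is obtained from the antinef divisor $\lambda M$ by subtracting the fractional part of its non-exceptional components. So $F-G$ is antinef, that is, $-G\cdot E_i\leq e_i$.
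\end{proof}

\subsection{Restriction to an Exceptional Curve}
The next lemma is a form of the restriction theorem for multiplier ideals \cite[\S9.5]{Laz}.

\begin{lemma}\label{restriction}
Let $g:Z\to Y$ be a morphism of resolutions which is not an isomorphism over the free point $p\in E_i$, and let $E_i'$ be the strict transform of $E_i$. Let $D$ be a $g$-antinef $\Q$-divisor supported on $g^{-1}(p)$, and let $0\leq\beta<1$. Then the stalk at $p$ of $g_*\O_Z(\lceil K_g-\beta g^*E_i-D\rceil)$ contains a function $u$ with
\[
\ord_p(u|_{E_i})=\lfloor D\cdot E_i'\rfloor .
\]
\end{lemma}

\begin{proof}
We work over a neighborhood of $p$. The divisor $N=K_g-g^*E_i+E_i'-\lfloor D\rfloor$ is $g$-exceptional, and $N\leq\lceil K_g-\beta g^*E_i-D\rceil$. Since
\[
N-E_i'=K_g+(D-\lfloor D\rfloor)+(-g^*E_i-D),
\]
Theorem~\ref{vanishing} shows that $g_*\O_Z(N)\to g_*\O_{E_i'}(N)$ is surjective. The curve $E_i'$ meets exactly one component of $g^{-1}(p)$, and does so transversally. By adjunction, this component has coefficient zero in $K_g-g^*E_i+E_i'$. Its coefficient in $N$ is therefore $-\lfloor D\cdot E_i'\rfloor$, and we take for $u$ a lift of a local generator of $\O_{E_i'}(N)$.
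\end{proof}

\section{Main Theorem}

Throughout this section $I$ is an integrally closed ideal.

\subsection{From Cycles to Multiplier Ideals}

\begin{proposition}\label{construct}
If $G$ is admissible for $I$, there is a multiplier ideal $J\supseteq I$ with $\len(J/I)=\nu(G)-q(I)$. In particular $\nu(G)\geq q(I)$, and $I$ is a multiplier ideal if $\nu(G)\leq q(I)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{pullback} we may assume that $G$ lives on a log resolution $f:Y\to X$ of $I$. Write $I\O_Y=\O_Y(-F)$. Replacing $G$ by $G-\mu H$ for small $\mu>0$ changes neither $P$ nor the $k_i$, so we may also assume $-G\cdot E_i<k_i$ for all $i$. Put $m_i=e_i-k_i\geq0$, and choose a rational number $0<\epsilon<1$ such that
\begin{equation}\label{epsilon}
-G\cdot E_i+(1+\epsilon)m_i\leq e_i\quad\text{for all } i.
\end{equation}
Let $z_i>-1$ be the coefficient of $E_i$ in $K_f+G$, and let $n_i\geq0$ be the least integer with $z_i-n_i\epsilon\leq0$. Then $z_i-n_i\epsilon>-1$.

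Choose $m_i$ distinct free points on each $E_i$, away from the non-exceptional components of $F$. Over each of them perform $n_i$ blowups, first at the point itself and then always at a free point of the newest curve. Call the composite $g:Z\to Y$, put $h=f\circ g$, and define
\[
G'=g^*G-(1+\epsilon)K_g,\qquad P'=\lceil K_h+G'\rceil=\lceil g^*(K_f+G)-\epsilon K_g\rceil .
\]
The $j$-th curve of a chain over $E_i$ has coefficient $j$ in $K_g$, and so has coefficient $\lceil z_i-j\epsilon\rceil$ in $P'$. These coefficients descend from $P_i$ to $0$ in steps of size $0$ or $1$. In particular $P'\geq0$. The divisor $K_g$ has degree at most $m_i$ on the strict transform of $E_i$, and degree $0$ or $-1$ on each new curve. By \eqref{epsilon}, $G'$ is admissible.

The total transforms $\overline{E}_j$ of the new curves satisfy $\overline{E}_j\cdot\overline{E}_l=-\delta_{jl}$ and are orthogonal to pullbacks from $Y$. We have $K_h=g^*K_f+\sum_j\overline{E}_j$ and $P'=g^*P-\sum_{j\in T}\overline{E}_j$, where $T$ indexes the steps of size $1$. Since $|T|=\sum m_iP_i$,
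\[
\tfrac12P'\cdot(P'-K_h)=\tfrac12P\cdot(P-K_f)-\sum_i m_iP_i,
\qquad -g^*F\cdot P'=\sum_ie_iP_i .
\]
The sum of these two numbers is $\nu(G)$. By Lemma~\ref{dictionary}(a.), $J=J_{G'}$ has the required colength.
\end{proof}

\subsection{From Multiplier Ideals to Cycles}\label{descent}
Let $J\supseteq I$ be a multiplier ideal such that
\[
b:=q(I)+\len(J/I)
\]
is finite. By Lemma~\ref{dictionary}(b.), $J=J_{G_Z}$ for an admissible cycle $G_Z$ on a log resolution $h:Z\to X$ of $I$. Write $I\O_Z=\O_Z(-F_Z)$ and $P_Z=\lceil K_h+G_Z\rceil$.

Suppose $g:Z\to Y$ is a morphism to another resolution $f:Y\to X$, on which $I$ need not be invertible. Put $F=g_*F_Z$ and $G=g_*G_Z$. Then $P=\lceil K_f+G\rceil=g_*P_Z$ is effective. Consider the sheaves
\[
\cI=g_*\O_Z(-F_Z)=\fb\cdot\O_Y(-F),\qquad \cM=g_*\O_Z(P_Z-F_Z)\subseteq\O_Y(P-F).
\]
Here $\fb$ is an ideal sheaf of finite colength, namely the integral closure of $I\cdot\O_Y(F)$, and $\fb\O_Z=\O_Z(g^*F-F_Z)$. The sheaves $\cI\subseteq\cM$ have global sections $I$ and $J$, and $h^1(\cI)\leq q(I)$ by the Leray spectral sequence. The subsheaf $\cT=(\cM\cap\O_Y(-F))/\cI$ of $\cM/\cI$ has finite length, so
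\begin{equation}\label{bound}
\len\cT\leq h^0(\cM/\cI)\leq b .
\end{equation}
A \emph{witness} on $E_i$ is a point $p\in E_i$ together with a function $u\in\O_{Y,p}$ such that
\[
u\cdot\O_Y(-F)_p\subseteq\cM_p\qquad\text{and}\qquad\ord_p(u|_{E_i})<\ord_p(\fb|_{E_i}).
\]
In that case $u\notin\fb_p$, and $\cT_p$ contains a copy of the nonzero module $(\fb_p+(u))/\fb_p$.

\begin{proposition}\label{descend}
Suppose $g$ is an isomorphism over every node of $Y$.
\begin{enumerate}[(a.)]
\item We have $\nu(G)\leq b$.
\item Either $G$ is admissible for $I$, or there is a witness at a free point of $Y$.
\item If $X$ is rational and $J=I$, then $G$ is admissible and has no obstruction.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ range over the points above which $g$ is not an isomorphism. All of them are free. Write
\[
F_Z=g^*F+\sum_pF_p,\qquad F_Z-G_Z=g^*(F-G)+\sum_pD_p,
\]
with $F_p$ and $D_p$ supported on $g^{-1}(p)$. Since $F_Z-G_Z$ is antinef, $D_p$ is $g$-antinef. For $p\in E_i$ put $c_p=F_p\cdot E_i'=\ord_p(\fb|_{E_i})$ and $\delta_p=D_p\cdot E_i'$, where $E_i'$ is the strict transform. We intersect with $E_i'$, using $G_Z=g^*G+\sum(F_p-D_p)$ and $-G_Z\cdot E_i'\leq e_i$. This gives $-G\cdot E_i\leq e_i+\sum_{p\in E_i}(c_p-\delta_p)$, and so
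\begin{equation}\label{degrees}
-F\cdot E_i=e_i+\sum_{p\in E_i}c_p,\qquad
k_i\leq e_i+\sum_{p\in E_i}(c_p-\lfloor\delta_p\rfloor).
\end{equation}
The cycle $B=P-K_f-G$ has coefficients in $[0,1)$, and
\[
P_Z-F_Z=g^*(P-F)+\Big\lceil K_g-g^*B-\sum_pD_p\Big\rceil .
\]
So Lemma~\ref{restriction} provides functions $u_p\in\O_{Y,p}$ with
\[
u_p\cdot\O_Y(P-F)_p\subseteq\cM_p,\qquad\ord_p(u_p|_{E_i})=\lfloor\delta_p\rfloor .
\]
If $G$ is not admissible, then $k_i>e_i$ for some $i$. By \eqref{degrees}, $\lfloor\delta_p\rfloor<c_p$ for some $p\in E_i$, and $(p,u_p)$ is a witness. This proves (b.).

The quotient $\cN$ of $\cM/\cI$ by $\cT$ is the image of $\cM$ in $\O_P(P-F)$. Let $\cN_0\subseteq\O_P(P-F)$ be the subsheaf that equals $u_p\cdot\O_P(P-F)$ at each point $p$, and equals $\O_P(P-F)$ elsewhere. Since $u_p$ does not vanish identically on $E_i$, the sheaf $\cN_0$ is invertible on $P$, and it has finite colength in $\cN$. For $E_i\subseteq\Supp P$, \eqref{degrees} gives
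\begin{equation}\label{degN}
\deg(\cN_0|_{E_i})=(P-F)\cdot E_i-\sum_{p\in E_i}\lfloor\delta_p\rfloor\ \geq\ P\cdot E_i+k_i .
\end{equation}
By \eqref{bound} and Riemann--Roch,
\[
b\geq\chi(\cM/\cI)\geq\chi(\cN_0)\geq P^2+\sum_ik_iP_i-\tfrac12P\cdot(P+K_f)=\nu(G).
\]
This proves (a.).

In (c.) we have $b=0$. Thus $\cT=0$, and $G$ is admissible by (b.). Moreover $\cN=\cM/\cI$, so $H^0(\cN_0)=0$. Suppose $W$ is an obstruction. The kernel of $\cN_0\to\cN_0|_{P-W}$ is the invertible sheaf $\cN_0(W-P)|_W$ on $W$. By \eqref{degN}, its degree on each component $E_i$ of $W$ is at least $k_i+W\cdot E_i\geq0$. Its Euler characteristic is therefore at least $\chi(\O_W)$, which is positive because $H^1(\O_W)=0$ on a rational singularity. So it has a nonzero section, a contradiction.
\end{proof}

The hypothesis of the proposition can always be met on a toroidal blowup of a prescribed resolution $Y_1$. Indeed, choose $Z$ to dominate $Y_1$. If $Z\to Y_1$ is not an isomorphism over some node, then it factors through the blowup of that node. Repeating this step, we stop after finitely many blowups, since $Z$ has only finitely many exceptional curves.

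\subsection{Conclusion of Proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{construct}, each admissible $G$ gives a multiplier ideal in which $I$ has colength $\nu(G)-q(I)$. Conversely, let $J\supseteq I$ be a multiplier ideal with $J/I$ of finite length, and apply Proposition~\ref{descend} on a toroidal blowup $Y$ of $Y_1$. Since $I$ is invertible on $Y$, we have $\fb=\O_Y$ and there is no witness. So $G$ is admissible and $\nu(G)-q(I)\leq\len(J/I)$. This proves (a.) and (b.).

If $X$ is rational and $J=I$, then Proposition~\ref{descend}(a.) and (c.) give an admissible $G$ with $\nu(G)\leq0$, whichever resolution $Y_1$ we start from. This proves (c.).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{product}]
Choose $G$ admissible for $J$ with $\nu(G)=0$. Since $e_E(\overline{IJ})=e_E(I)+e_E(J)\geq e_E(J)$ for every $E$, the cycle $G$ is also admissible for $\overline{IJ}$, and Proposition~\ref{construct} applies.

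For the last statement, fix a resolution and let $J=H^0(\O_Y(-NH))$ with $N$ large and divisible. Then $G=-K_f$ is admissible for $J$ and has $P=0$, hence $\nu(G)=0$. So $q(J)=0$ and $J$ is a multiplier ideal.
\end{proof}

\section{Singularities That Are Not Log Terminal}

From now on $X$ is not log terminal. We will use the following observation twice:
\begin{equation}\label{none}
\text{if $e_i=0$ for every curve $E_i$ on $Y$, then no cycle on $Y$ is admissible.}
\end{equation}
Indeed, for an admissible $G$ the cycle $-G$ would be antinef, hence effective. This would give $a_i\geq a_i+G_i>0$ for all $i$.

\subsection{Ideals That Are Not Multiplier Ideals}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $Y_1$ be a log resolution of $\varphi\m$. Write $\m\O_{Y_1}=\O_{Y_1}(-M)$ and $\operatorname{div}\varphi=\Phi+C$, where $\Phi$ is the exceptional part. The divisor $C$ meets the exceptional curves in finitely many free points. At such a point $p\in E_i$, choose coordinates $y,z$ with $E_i=\{z=0\}$ and $C=\{y^{m_p}=0\}$, and put $n_p=NM_i-\Phi_i$. Take $N$ so large that every coefficient of $NM-\Phi$ is positive and $n_p>p_g\,m_p$ for all these $p$.

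Suppose the integral closure $I$ of $(\varphi)+\m^N$ is a multiplier ideal. We apply Section~\ref{descent} with $J=I$, on a toroidal blowup $Y$ of $Y_1$ as in Proposition~\ref{descend}. Then $b=q(I)\leq p_g$. The divisor $F$ is the pullback of $\Phi$. The ideal $\fb$ is nontrivial only at the points $p$ above, where it is the integral closure of $(y^{m_p},z^{n_p})$. Hence $-F\cdot E_i=C\cdot E_i=\sum_{p\in E_i}c_p$, and \eqref{degrees} shows that $e_i=0$ for every curve on $Y$.

By \eqref{none} and Proposition~\ref{descend}(b.), there is a witness $(p,u)$. The power series of $u$ involves a monomial $y^j$ with $j<m_p$. Let $v$ be the monomial valuation with $v(y)=n_p$ and $v(z)=m_p$, so that $v(\fb_p)=m_pn_p$. For $0\leq s<n_p/m_p$ we have
\[
v(z^su)\leq sm_p+(m_p-1)n_p<m_pn_p,
\]
so $z^su\notin\fb_p$. Therefore $\len\cT\geq n_p/m_p>p_g$, which contradicts \eqref{bound}.

For the final assertion, $\J(X,\O_X)$ is integrally closed and $\m$-primary, so it contains $I$ when $\varphi\in\J(X,\O_X)$ and $N\gg0$. On a log terminal surface, by contrast, $G=0$ is admissible for every integrally closed ideal, and $\nu(0)\leq0$ by Lemma~\ref{obstruction}.
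\end{proof}

\subsection{Simple Elliptic and Cusp Singularities}
For the rest of the paper $X$ is log canonical. Let $Y_0$ be the minimal resolution among those with simple normal crossings. On any resolution, let $S$ denote the union of the curves with $a_i=0$. By the classification of log canonical surface singularities (\cite[Theorem 4.7]{KM}, \cite[\S3.3]{Kol}), there are two cases.
\begin{itemize}
\item $X$ is simple elliptic or a cusp, and $p_g=1$. On $Y_0$, the curve $S$ is the whole exceptional divisor, and it is an elliptic curve or a cycle of rational curves.
\item $X$ is rational and $Y_0$ is its minimal resolution. On $Y_0$, the curve $S$ is a chain. The remaining curves have $0<a_i<1$ and form disjoint chains, which we call \emph{arms}. Each arm meets $S$ in a single point, lying on an end curve of the arm.
\end{itemize}

In both cases, suppose $E_t$ is a Rees divisor of $I$, and take $G=\epsilon\cE_t$ with $\epsilon>0$ small. Then $P_i=\lfloor a_i\rfloor$, $k_t=1$, and $k_i=0$ for $i\neq t$. So $G$ is admissible, and Lemma~\ref{obstruction} gives
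\begin{equation}\label{small}
\nu(\epsilon\cE_t)\leq\lfloor a_t\rfloor .
\end{equation}
By Proposition~\ref{construct}, $I$ is a multiplier ideal as soon as it has a Rees divisor with $a_t<1$.

\begin{proof}[Proof of Theorem~\ref{lc}\textup{(a.)}]
All log discrepancies are integers in this case. Suppose $I$ has a Rees divisor with $a_t=1$, but none of log discrepancy zero. On a log resolution of $I$, the restriction $I\O_Y|_S$ is globally generated and has degree zero on each component, so it is trivial. Thus $q(I)\geq h^1(\O_S)=1$. By \eqref{small} and Proposition~\ref{construct}, $I$ is a multiplier ideal. This proves sufficiency.

Conversely, suppose $I$ is a multiplier ideal and $e_E(I)=0$ whenever $a(E)\leq1$. We apply Section~\ref{descent} with $J=I$, so that $b\leq1$. All curves on a toroidal blowup of $Y_0$ have log discrepancy zero. By \eqref{none} and Proposition~\ref{descend}(b.), some such blowup $Y$ carries a witness $(p,u)$ at a free point of a curve $E_i$.

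By \eqref{bound} we have $\len\cT\leq1$, so $\m_pu\subseteq\fb_p$. Hence $\ord_pu\geq r-1$, where $r=\ord_p\fb\geq1$. Blow up $p$. The resulting surface is still dominated by $Z$, and the new curve $E'$ has $a(E')=1$. The number $e_{E'}(I)$ is $r$ minus the degree of the greatest common divisor of the degree $r$ initial forms of elements of $\fb_p$. If $\ord_pu=r-1$, then the inclusion $\m_pu\subseteq\fb_p$ bounds that degree by $r-1$. This gives $e_{E'}(I)>0$, contrary to hypothesis. So $\ord_pu\geq r$.

Let $\tau$ be a local equation of $E'$ at the point where it meets the strict transform of $E_i$. On the blowup, $F$ is replaced by its pullback plus $rE'$. So $u/\tau^r$ is a witness at this point, and both orders along $E_i$ have dropped by $r$. Now \eqref{bound} holds on every resolution dominated by $Z$, and blowing up the new point again creates a curve of log discrepancy $0+1=1$. The argument therefore repeats indefinitely. This is absurd, since the order of $\fb$ along $E_i$ at the witness is a positive integer that drops at each step.
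\end{proof}

\subsection{Rational Log Canonical Singularities}
Assume now that $X$ is rational. A toroidal blowup $Y$ of $Y_0$ again consists of the chain $S$ and a number of arms, on which $a_i>0$. Let $E_1,\dots,E_s$ be one arm, in order, and let $E_0\subseteq S$ be the curve meeting $E_1$. As for cyclic quotient singularities, define vectors in $\Z^2$ by
\[
w_0=(1,0),\qquad w_1=(0,1),\qquad w_{i+1}=(-E_i^2)\,w_i-w_{i-1}\quad(1\leq i\leq s).
\]
Then $\det(w_i,w_{i+1})=1$. By negative definiteness, $w_1,\dots,w_{s+1}$ lie in the open upper half plane, so $w_0,\dots,w_{s+1}$ run counterclockwise through a strictly convex cone. Up to a change of basis, blowing up $E_i\cap E_{i+1}$ inserts the vector $w_i+w_{i+1}$.

For a sequence $\phi=(\phi_0,\dots,\phi_{s+1})$ and $1\leq i\leq s$, put
\[
\partial\phi_i=\phi_{i-1}+\phi_{i+1}+E_i^2\,\phi_i .
\]
We regard $\phi$ as the piecewise linear function on the cone with $\phi(w_i)=\phi_i$. It is linear exactly when $\partial\phi=0$. It is convex on any range where $\partial\phi\geq0$, and on that range it dominates each of its linear pieces. A cycle $C$ gives such a sequence, with $C_{s+1}=0$, and then $\partial C_i=C\cdot E_i$. The log discrepancies give a sequence $a$, with $a_0=0$ and $a_{s+1}:=1$, and $a$ is linear by adjunction.

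\begin{proof}[Proof of Theorem~\ref{lc}\textup{(b.)}]
\emph{Sufficiency.} Kind (i) was settled by \eqref{small}. Let $E_t$ be a Rees divisor of kind (ii), and write $E'=E_\alpha$ and $E''=E_\beta$. Then $\alpha<t<\beta$, $w_t=w_\alpha+w_\beta$ and $a_\beta<1$. Choose a rational $\theta$ with $a_\beta<\theta<1$, and an integer $c\geq1$ with $a_t+c(a_\beta-\theta)\leq0$. After further toroidal blowups, $w_t+cw_\beta$ is a vector $w_r$ of the arm. The linear form $\eta=\det(w_t,\cdot\,)$ satisfies $\eta_t=0$ and $\eta_{t+1}=\eta_\beta=1$. Define a cycle $G'$ by
\[
G'_i=\max\{-\theta\eta_i,\,-a_i\}\qquad(t\leq i\leq s),
\]
with coefficient zero on all other curves. Note that $G'_t=0$, and that $G'_r=-a_r$ by the choice of $c$.

We have $G'\cdot E_t=G'_{t+1}\geq-\theta$. Also $G'\cdot E_i\geq0$ for every other curve. Indeed, for $i>t$ a maximum of linear functions is convex, and raising its value at $w_{s+1}$ to zero preserves convexity; the remaining curves do not meet $\Supp G'$. Put $G=G'+\epsilon\cE_t$ with $\epsilon>0$ small. Then $P\geq0$ and $P_0=P_r=0$. Moreover $k_t\leq1$, and $k_i\leq0$ for all other curves. Thus $G$ is admissible. By Lemma~\ref{obstruction} and Proposition~\ref{construct}, it remains to show that $G$ has no obstruction.

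Suppose $W$ is one. Then $W\cdot E_t\geq-1$, and $W\cdot E_i\geq0$ for all other curves. As $W^2<0$, we must have $W_t>0$ and $W\cdot E_t=-1$. Let $\ell^-$ and $\ell^+$ be the linear pieces of $W$ just before and just after $w_t$. They are integral, and $\ell^-=\ell^++\eta$. By convexity on each side of $w_t$,
\[
\ell^-(w_0)\leq W_0=0,\qquad W_t+c\,\ell^+(w_\beta)=\ell^+(w_r)\leq W_r=0 .
\]
The second inequality forces $\ell^+(w_\beta)\leq-1$, so $\ell^-(w_\beta)\leq0$. Since $w_t$ lies in the cone spanned by $w_0$ and $w_\beta$, we get $W_t=\ell^-(w_t)\leq0$, a contradiction.

\smallskip
\emph{Necessity.} Suppose $I$ is a multiplier ideal with no Rees divisor of either kind. By Proposition~\ref{descend}(c.), some toroidal blowup $Y$ of $Y_0$ carries an admissible cycle $G$ with no obstruction. For $E_j\subseteq S$ we have $G_j>0$, and also $G\cdot E_j\geq0$ because $e_j=0$.

Let $G^\circ$ be the cycle that agrees with $G$ on $S$ and has degree zero on every curve of every arm. If $G_1\leq G^\circ_1$ held on every arm, then $G^\circ\cdot E_j\geq G\cdot E_j\geq0$ for all $E_j\subseteq S$. This would give $(G^\circ)^2\geq0$, which is impossible. So we may fix an arm on which $G_1>G^\circ_1$. On this arm $G^\circ$ is linear, with $G^\circ_0>0$ and $G^\circ_{s+1}=0$. The linear function $\ell$ that agrees with $G$ at $w_0$ and $w_1$ equals $G^\circ+\sigma a$ for some $\sigma>0$. Hence $\ell$ is positive at each of $w_0,\dots,w_{s+1}$.

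Define an integer sequence $\kappa$ by $\kappa_0=\kappa_1=0$ and $\partial\kappa_i=k_i$. Then $G+\kappa$ is convex, so $G+\kappa\geq\ell>0$. As $G_{s+1}=0$, it follows that $\kappa_{s+1}\geq1$.

We claim that there are indices $\alpha<\beta$ and an integral linear form $\psi$ such that
\begin{equation}\label{psi}
\psi_i\leq a_i\ \ (\alpha\leq i\leq\beta),\qquad \psi_\alpha\leq\kappa_\alpha,\qquad\psi_\beta\leq\kappa_\beta,\qquad\psi_t>\kappa_t\ \text{ for some }\alpha<t<\beta .
\end{equation}
If $\kappa$ takes a negative value, choose $\psi=0$, $\alpha=0$ and $\beta=s+1$. Otherwise let $t$ be the largest index with $\kappa_t=0$. Then $1\leq t\leq s$ and
\[
e_t\geq k_t=\kappa_{t-1}+\kappa_{t+1}>0,
\]
so $E_t$ is a Rees divisor. It is not of kind (i), so it does not appear on $Y_0$. It was therefore created by blowing up a node $E_\alpha\cap E_\beta$ with $\alpha<t<\beta$. It is not of kind (ii), so $a_\beta\geq1$. The vectors $w_\alpha,w_\beta$ form a basis of $\Z^2$, and $w_t=w_\alpha+w_\beta$. Define $\psi$ by $\psi_\alpha=0$ and $\psi_\beta=1$. Then $\psi_t=1>\kappa_t$, and $\kappa_\beta\geq1$ by the choice of $t$. The inequality $\psi\leq a$ holds at $w_\alpha$ and $w_\beta$, hence between them. This proves the claim.

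Now put $W_i=\max\{\psi_i-\kappa_i,0\}$ for $\alpha<i<\beta$, and give $W$ coefficient zero on all other curves. By \eqref{psi}, $W\neq0$. We have $\psi_i-\kappa_i\leq a_i-\kappa_i<a_i+G_i$ and $0<a_i+G_i$. So $W_i<a_i+G_i$, which means that $W\leq P$. Finally, $\kappa+W=\max\{\psi,\kappa\}$ on the range $\alpha\leq i\leq\beta$. Whenever $W_i>0$, this maximum equals $\psi_i$ at $i$ and is at least $\psi_{i\pm1}$ at $i\pm1$, so
\[
k_i+W\cdot E_i=\partial(\kappa+W)_i\geq\partial\psi_i=0 .
\]
Thus $W$ is an obstruction for $G$. This contradiction completes the proof of Theorem~\ref{lc}.
\end{proof}

\end{document}
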